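\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bL}{\underline{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}

\title{Analytic kernels with exact fast summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the real analytic kernels $K$ for which the $n$ sums $\sum_j K(x_i,y_j)w_j$ can be computed exactly with $O(n^{2-\epsilon})$ operations. They are the quotients of two kernels of finite rank. Every other kernel requires $\Omega(n^2/\log n)$ operations, even when each continuously differentiable function of a bounded number of variables counts as one operation. A radial kernel in dimension at least two is fast if and only if it is a rational function of the squared distance. We also show that comparing the Coulomb energy of $n$ points in space with a threshold takes $\Omega(n^2/\log n)$ steps on randomized computation trees with arbitrary analytic operations and the floor function.
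\end{abstract}

\tableofcontents

\section{Introduction}

Given a kernel $K$, points $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ in $\R^d$, and weights $w_1,\ldots,w_n$, the summation problem asks for the numbers
\begin{equation}\label{sums}
u_i=\sum_{j=1}^{n}K(x_i,y_j)\,w_j, \qquad 1\leq i\leq n.
\end{equation}
The evaluation of gravitational potentials, the Gauss transform, and attention in neural networks are all instances. The direct method takes on the order of $n^2$ operations.

For many kernels, the fast multipole method \cite{GR} and its relatives approximate (\ref{sums}) in nearly linear time, at a cost that grows with the precision. Limits on such approximations, conditional on the strong exponential time hypothesis, are studied in \cite{ACSS}. Exact fast algorithms are much rarer. Gerasoulis \cite{Ger} solved Trummer's problem, the case $K=1/(x-y)$, with $O(n\log^2 n)$ operations, and this covers the Coulomb field in the plane. It is natural to ask whether the Coulomb potential in space has an exact fast algorithm too, and more generally which kernels do.

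The lower bounds that we know of in this direction restrict the operations. Shamos and Yuval \cite{SY} and Pippenger \cite{Pip} used the branching of multivalued functions to count the root extractions needed for quantities such as the mean distance between $n$ points. For decision problems, Ben-Or's method \cite{BO} applies to algebraic operations, and Grigoriev and Vorobjov \cite{GV} obtained bounds for trees with elementary transcendental operations. These arguments do not exclude an algorithm built on other special functions, or one that precomputes arbitrary constants from the points. For linear circuits with arbitrary constants, Shoup and Smolensky \cite{SS} introduced a dimension count which proves lower bounds for matrices with sufficiently independent entries, such as square roots of distinct primes, see \cite{BCS}, \cite{Lok}, and \cite{KV}.

In this paper we answer the question for all real analytic kernels, with no restriction on the operations beyond differentiability and bounded fan-in. Let $K$ be analytic on $U\times V$, where $U,V\subset\R^d$ are open and connected. The statement involves three objects, defined fully in sections \ref{background} and \ref{kernels}:
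\begin{itemize}
    \item $\cF$ is the field of quotients of finite sums $\sum_l a_l(x)b_l(y)$, where the $a_l$ and $b_l$ are analytic.
    \item $C_t(K,n)$ is the least number of operations needed to compute (\ref{sums}) on some open set of inputs. An operation is any $C^1$ function of at most $t$ variables.
    \item $L(K[\xx,\yy])$ is the least number of edges in a linear circuit for the matrix $\big(K(x_i,y_j)\big)$. Here the points are fixed, and all preprocessing is free.
\end{itemize}

\begin{Theorem}[Theorem \ref{mainthm}]
Fix $t\geq 2d$. The following hold, with the claims about $L$ valid for almost all $(\xx,\yy)$.
\begin{enumerate}
    \item If $K\in\cF$, then $C_t(K,n)$ and $L(K[\xx,\yy])$ are $O(n^{2-\epsilon})$ for some $\epsilon>0$.
    \item If $K\notin\cF$, then both are $\Omega(n^2/\log n)$.
    \item If $K$ is transcendental over $\cF$, then $C_t(K,n)=\Theta(n^2)$ and $L(K[\xx,\yy])=n^2$.
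\end{enumerate}
\end{Theorem}

So the kernels with exact fast summation are precisely the generalized Cauchy kernels
$$
K(x,y)=\frac{\sum_l a_l(x)b_l(y)}{\sum_l a_l(x)c_l(y)}.
$$
There is also a gap: any exact algorithm with $o(n^2/\log n)$ operations can be replaced by one with $O(n^{2-\epsilon})$ operations.

The proof is given in section \ref{proof}. It has two classical ingredients, the dimension count of \cite{SS} and the batch evaluation of polynomials by rectangular matrix multiplication, as in \cite{NZ} and \cite{Wil}. They are connected by Proposition \ref{relation}, which shows that a single multilinear identity among the entries of the kernel matrix forces $K\in\cF$. Thus the algorithm applies exactly when the dimension count does not.

In section \ref{radial} we make the criterion explicit for $\varphi(|x-y|^2)$ and $\varphi(\langle x,y\rangle)$ with $d\geq2$. Such a kernel lies in $\cF$ if and only if $\varphi$ is rational, and is transcendental over $\cF$ if and only if $\varphi$ is transcendental. In section \ref{energy} we extend the lower bounds to a problem with a single bit of output. Examples are collected in section \ref{examples}.

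We do not determine the order of growth in every case. For kernels algebraic over $\cF$ but not in $\cF$, which include the Coulomb potential in space, our upper and lower bounds differ by a factor of $\log n$. For kernels in $\cF$, we do not find the best $\epsilon$.

\subsection{Notation}

Analytic means real analytic, and logarithms in complexity bounds have base 2. The bracket $\langle x,y\rangle=\sum_a x^ay^a$ is extended bilinearly to $\C^d$, and superscripts on points denote coordinates. A polynomial is multilinear if it has degree at most one in each variable. We use two standard facts about analytic functions on a connected open set. The zero set of a nonzero function has measure zero. Finitely many functions of one variable are linearly dependent if and only if their Wronskian vanishes identically.

\section{Background on circuits}\label{background}

\subsection{Linear circuits}

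\begin{Definition}
A linear circuit is a finite directed acyclic graph with complex weights on its edges, a list of distinct input vertices with no incoming edges, and a list of output vertices. It computes the matrix whose $(i,j)$ entry is the sum, over all paths from the $j$th input to the $i$th output, of the product of the weights on the path. Its size is the number of edges.
\end{Definition}

\begin{Definition}
For a matrix $M$, let $L(M)$ be the least size of a linear circuit computing $M$. Let $\bL(M)$ be the least $s$ such that $M$ is a limit of matrices $M'$ with $L(M')\leq s$.
\end{Definition}

For an $n\times n$ matrix we have $\bL(M)\leq L(M)\leq n^2$. Neither quantity increases on passing to a submatrix. The second part of the next proposition is a form of the dimension count of \cite{SS}.

\begin{Proposition}\label{count}
Let $M$ be an $n\times n$ matrix and let $s=\bL(M)$.
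\begin{enumerate}
    \item If $s<n^2$, then a nonzero polynomial with integer coefficients vanishes at the entries of $M$.
    \item If $s<n^2/\log(n^2+1)$, then this polynomial can be taken to be multilinear.
\end{enumerate}
\end{Proposition}
\begin{proof}
After discarding unmarked isolated vertices, there are finitely many graphs with at most $s$ edges and with $n$ marked inputs and outputs. So there is one graph such that $M$ lies in the closure of the image of the map $\Phi$ sending the weights to the computed matrix. A path uses each edge at most once. Hence the $n^2$ coordinates $\Phi_{ij}$ are multilinear integer polynomials in $s$ variables. Any polynomial relation among them also holds at $M$.

If $s<n^2$, the $\Phi_{ij}$ are algebraically dependent over $\mathbb{Q}$. This proves the first claim. For the second, consider the $2^{n^2}$ products of subsets of the $\Phi_{ij}$. Each has degree at most $n^2$ in each variable, so they lie in a rational vector space of dimension $(n^2+1)^s<2^{n^2}$. A linear dependence among them is the required relation.
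\end{proof}

\subsection{Programs with arbitrary operations}

\begin{Definition}
A program of fan-in $t$ and length $s$ on an open set $\Omega\subset\R^{\nu}$ is a sequence of functions $v_1,\ldots,v_{\nu+s}$ on $\Omega$. The first $\nu$ are the coordinates. Each later one has the form
$$
v_k=g_k(v_{k_1},\ldots,v_{k_t}), \qquad k_1,\ldots,k_t<k,
$$
where $g_k$ is a $C^1$ function on an open subset of $\R^t$ containing the values of its arguments. The program computes the functions that occur in the sequence.
\end{Definition}

An operation $g_k$ need not depend on all of its arguments. It may be chosen differently for each $k$ and each program.

\begin{Proposition}\label{linearize}
If a program of fan-in $t$ and length $s$ computes a map $u$, then at every point of $\Omega$ the Jacobian matrix of $u$ is computed by a linear circuit of size at most $ts$.
\end{Proposition}
\begin{proof}
Take a vertex for each $v_k$. For $k>\nu$ and $1\leq p\leq t$, draw an edge from $v_{k_p}$ to $v_k$ weighted by the value of $\partial_pg_k$. By the chain rule, the sum over paths from a coordinate to $v_k$ is the corresponding partial derivative of $v_k$.
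\end{proof}

\subsection{Rectangular matrix multiplication}

The upper bound uses one result from the literature.

\begin{Theorem}[Coppersmith \cite{Cop}]\label{copp}
There is a constant $\alpha\in(0,1]$ such that, for every $\eta>0$, the product of a real $N\times\lfloor N^{\alpha}\rfloor$ matrix and a real $\lfloor N^{\alpha}\rfloor\times N$ matrix can be computed with $O(N^{2+\eta})$ arithmetic operations.
\end{Theorem}

\section{Analytic kernels}\label{kernels}

\subsection{The degree of a kernel}

Fix nonempty connected open sets $U,V\subset\R^d$. A kernel is an analytic function on $U\times V$. The kernels form an integral domain. Let $\cS$ be the subring of kernels of finite rank, that is, of finite sums
$$
\sum_l a_l(x)b_l(y)
$$
with $a_l$ analytic on $U$ and $b_l$ analytic on $V$. Let $\cF$ be the field of fractions of $\cS$.

\begin{Definition}
The degree $\deg K$ of a kernel is the least $e\geq1$ for which there is an identity
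\begin{equation}\label{algrel}
P_0+P_1K+\cdots+P_eK^e=0, \qquad P_k\in\cS,\quad P_e\neq0.
\end{equation}
If there is no such identity, then $\deg K=\infty$.
\end{Definition}

Thus $\deg K=1$ means that $K\in\cF$, and $\deg K=\infty$ means that $K$ is transcendental over $\cF$.

\subsection{Kernel matrices}

For $(\xx,\yy)\in U^n\times V^n$, let $K[\xx,\yy]$ be the matrix with entries $K(x_i,y_j)$.

\begin{Definition}
A configuration $(\xx,\yy)$ is generic for $K$ if every integer polynomial in the functions $K(x_i,y_j)$ that vanishes at $(\xx,\yy)$ vanishes on all of $U^n\times V^n$.
\end{Definition}

The remaining configurations lie in countably many zero sets of nonzero analytic functions. So almost every configuration is generic.

\begin{Definition}
Let $C_t(K,n)$ be the least length of a program of fan-in $t$ that computes the sums (\ref{sums}) on some nonempty open subset of $U^n\times V^n\times\R^n$.
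\end{Definition}

For $t\geq2d$, the kernel itself is an admissible operation, and the direct method gives $C_t(K,n)\leq3n^2$.

\section{Classification of fast kernels}

\subsection{Statement of the classification}

\begin{Theorem}\label{mainthm}
Let $K$ be a kernel on $U\times V$ and let $t\geq2d$.
\begin{enumerate}
    \item If $\deg K=1$, then for some $\epsilon>0$ there are programs of fan-in $t$ and length $O(n^{2-\epsilon})$, with analytic operations, that compute (\ref{sums}) for all weights and all configurations in an open set of full measure. For these configurations, $L(K[\xx,\yy])=O(n^{2-\epsilon})$.
    \item If $\deg K>1$, then for every $n$ and every generic configuration,
    $$
    \bL(K[\xx,\yy])\geq\frac{n^2}{\log(n^2+1)}, \qquad C_t(K,n)\geq\frac{n^2}{t\log(n^2+1)}.
    $$
    \item If $\deg K=\infty$, then for every $n$ and every generic configuration,
    $$
    \bL(K[\xx,\yy])=L(K[\xx,\yy])=n^2, \qquad C_t(K,n)\geq\frac{n^2}{t}.
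    $$
\end{enumerate}
\end{Theorem}

\begin{Remark}
The lower bounds hold for $\bL$. So at a generic configuration, circuits below the stated size cannot even approximate the kernel matrix to arbitrary precision.
\end{Remark}

\subsection{Radial and inner product kernels}\label{radial}

For a function $\varphi$ analytic on an open interval, let $\deg\varphi$ be its degree over the field $\R(u)$ of rational functions, with $\deg\varphi=\infty$ if $\varphi$ is transcendental.

\begin{Theorem}\label{radthm}
Let $d\geq2$, and let $q(x,y)$ be either $\langle x-y,x-y\rangle$ or $\langle x,y\rangle$. Let $\varphi$ be analytic on an open interval containing $q(U\times V)$. Then the kernel $K=\varphi\circ q$ satisfies $\deg K=\deg\varphi$.
\end{Theorem}
\begin{proof}
The function $q$ is a nonconstant element of $\cS$, so every nonzero polynomial in $q$ is a nonzero element of $\cS$. This gives $\deg K\leq\deg\varphi$. For the converse, suppose that (\ref{algrel}) holds. We will show that $\deg\varphi\leq e$.

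\emph{Restriction to a complex line.} Choose $(x_0,y_0)\in U\times V$ with $P_e(x_0,y_0)\neq0$, $x_0\neq y_0$, and $x_0\neq0$. In the radial case put $v=(1,\sqrt{-1},0,\ldots,0)$, so that $\langle v,v\rangle=0$. In the inner product case let $v$ be a real vector not proportional to $x_0$. In both cases
$$
q(x_0+zv,y)=\mu(y)+\lambda(y)z,
$$
where $\mu(y)=q(x_0,y)$, and $\lambda(y)$ is $2\langle x_0-y,v\rangle$ or $\langle v,y\rangle$ respectively. The gradients of $\mu$ and $\lambda$ at $y_0$ are $-2(x_0-y_0)$ and $-2v$ in the first case, and $x_0$ and $v$ in the second. They are linearly independent over $\C$. So as $y$ ranges over a small complex neighborhood of $y_0$, the pair $(\mu,\lambda)$ ranges over an open subset of $\C^2$.

Write each $P_k$ as a finite sum of products $a(x)b(y)$. These factors extend holomorphically near $x_0$ and $y_0$, and $\varphi$ extends to a disc $\Delta$ about $q(x_0,y_0)$. The identity (\ref{algrel}) persists. Let $a_0,\ldots,a_{r-1}$ be a basis of the complex span of the functions $z\mapsto a(x_0+zv)$ on a small disc about $0$. Each $P_k(x_0+zv,y)$ lies in this span, and for $k=e$ it is nonzero when $y$ is near $y_0$. Therefore the functions of $z$
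\begin{equation}\label{family}
\varphi(\mu+\lambda z)^k\,a_l(z), \qquad 0\leq k\leq e,\quad 0\leq l<r,
\end{equation}
are linearly dependent for all $(\mu,\lambda)$ in a nonempty open set.

\emph{Rescaling.} Choose $z_0$ near $0$ at which the Wronskian of $a_0,\ldots,a_{r-1}$ is nonzero. After a change of basis, we may assume that
$$
a_l(z_0+\zeta)=\zeta^l+O(\zeta^r).
$$
Put $u=\mu+\lambda z_0$. The pairs $(u,\lambda)$ cover a product of discs $B\times B'$ with $B\subset\Delta$ and $0\notin B'$. Substituting $z=z_0+\zeta/\lambda$ in (\ref{family}), we see that the functions of $\zeta$
$$
\varphi(u+\zeta)^k\cdot\lambda^l a_l(z_0+\zeta/\lambda)
$$
are linearly dependent. So their Wronskian $W(u,\lambda)$ at $\zeta=0$ vanishes on $B\times B'$.

Each derivative of $\lambda^la_l(z_0+\zeta/\lambda)$ at $\zeta=0$ is a polynomial in $1/\lambda$, whose constant term is the same derivative of $\zeta^l$. Hence for fixed $u\in B$, the function $W(u,\lambda)$ is a polynomial in $1/\lambda$. It vanishes on $B'$, so its constant term is zero. This constant term is the Wronskian at $\zeta=0$ of the functions $\varphi(u+\zeta)^k\zeta^l$.

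Replacing $\zeta^l$ by $(u+\zeta)^l$ is a unitriangular change, which preserves the Wronskian. We conclude that the Wronskian of the functions $\varphi(u)^ku^l$ vanishes at every $u\in B$. So these functions satisfy a nontrivial complex linear relation on $B$. The relation extends to $\Delta$, and then to the interval on which $\varphi$ is defined. Its real or its imaginary part is a nontrivial real relation, which shows that $\deg\varphi\leq e$.
\end{proof}

\begin{Remark}
The hypothesis $d\geq2$ is needed. On the line, $\cos(x-y)$ has rank two, although it is a transcendental function of $(x-y)^2$.
\end{Remark}

\section{Proof of Theorem \ref{mainthm}}\label{proof}

\subsection{Relations among the entries}

\begin{Proposition}\label{relation}
Let $R$ be a nonzero real polynomial in variables $Z_{ij}$, $1\leq i,j\leq n$, of degree at most $e$ in each variable. If $R(K[\xx,\yy])=0$ on $U^n\times V^n$, then $\deg K\leq e$.
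\end{Proposition}
\begin{proof}
Among all polynomials with these properties, choose $R$ involving the fewest variables. It is not constant, and after relabeling rows and columns we may assume that it involves $Z_{11}$. Write
$$
R=R_0+R_1Z_{11}+\cdots+R_{e'}Z_{11}^{e'}, \qquad 1\leq e'\leq e,\quad R_{e'}\neq0,
$$
where the $R_k$ do not involve $Z_{11}$. By minimality, $R_{e'}(K[\xx,\yy])$ is not identically zero. So we can fix $x_2,\ldots,x_n$ and $y_2,\ldots,y_n$ in such a way that it remains a nonzero function of $(x_1,y_1)$.

After this specialization, every entry of the matrix other than $K(x_1,y_1)$ is a function of $x_1$ alone, a function of $y_1$ alone, or a constant. Hence each $P_k=R_k(K[\xx,\yy])$ belongs to $\cS$. We have $\sum_kP_kK^k=0$ and $P_{e'}\neq0$, as required.
\end{proof}

\subsection{Summation for kernels of degree one}

\begin{Proposition}\label{algorithm}
Let $K=P/Q$, where
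$$
P(x,y)=\sum_{l=1}^ra_l(x)b_l(y), \qquad Q(x,y)=\sum_{l=1}^ra_l(x)c_l(y)\not\equiv0
$$
and all factors are analytic. Let $\epsilon=\alpha/(6r)$. On the set where all $Q(x_i,y_j)$ are nonzero, the sums (\ref{sums}) can be computed with $3rn$ evaluations of the functions $a_l,b_l,c_l$ and $O(n^{2-\epsilon})$ arithmetic operations.
\end{Proposition}
\begin{proof}
First compute the vectors $a(x_i)$, $b(y_j)$, $c(y_j)$ in $\R^r$. Put
$$
\delta=\frac{\alpha}{3r}, \qquad \beta=\lceil n^{\delta}\rceil, \qquad N=\lceil n/\beta\rceil,
$$
and divide $\{1,\ldots,n\}$ into $N$ blocks of size at most $\beta$. For a block $J$, define polynomials in $\xi\in\R^r$ by
\begin{align*}
Q_J(\xi)&=\prod_{j\in J}\langle\xi,c(y_j)\rangle, \\
P_J(\xi)&=\sum_{j\in J}w_j\,\langle\xi,b(y_j)\rangle\prod_{j'\in J\setminus\{j\}}\langle\xi,c(y_{j'})\rangle.
\end{align*}
Then
\begin{equation}\label{blocks}
u_i=\sum_J\frac{P_J(a(x_i))}{Q_J(a(x_i))}.
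\end{equation}

Let $p$ be the number of monomials in $\xi$ of degree at most $\beta$. We have $p\leq(\beta+1)^r=O(n^{\alpha/3})$. Since $\delta\leq1/3$, it follows that $p\leq N^{\alpha}$ for large $n$.

Adding an index $j$ to a block replaces the pair $(P_J,Q_J)$ by
$$
\big(P_J\langle\xi,c(y_j)\rangle+w_jQ_J\langle\xi,b(y_j)\rangle,\ \ Q_J\langle\xi,c(y_j)\rangle\big).
$$
This takes $O(p)$ operations on the coefficients. So the coefficients of all the $P_J$ and $Q_J$ can be found with $O(np)=O(n^{4/3})$ operations. The same bound holds for the values of all $p$ monomials at all the points $a(x_i)$.

The values $P_J(a(x_i))$ are now the entries of the product of an $n\times p$ matrix and a $p\times N$ matrix, and so are the values $Q_J(a(x_i))$. Divide the $n$ rows into at most $\beta$ groups of at most $N$ rows, and apply Theorem \ref{copp} with $\eta=\delta/2$. The cost is
$$
O(\beta N^{2+\eta})=O(n^{2-\delta/2}).
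$$
Finally, evaluating (\ref{blocks}) takes $O(nN)=O(n^{2-\delta})$ operations. Since $\epsilon=\delta/2$, the result follows.
\end{proof}

\subsection{Conclusion of proof}

Suppose that $\deg K=1$. Then $K$ is a quotient of two elements of $\cS$. Listing the functions of $x$ that occur in either one as $a_1,\ldots,a_r$, we are in the situation of Proposition \ref{algorithm}. The condition that all $Q(x_i,y_j)$ be nonzero defines an open set of full measure. The Jacobian of (\ref{sums}) with respect to the weights is $K[\xx,\yy]$, so the bound on $L$ follows from Proposition \ref{linearize}.

Now let $(\xx,\yy)$ be generic. If $\bL(K[\xx,\yy])<n^2/\log(n^2+1)$, then by Proposition \ref{count} a nonzero multilinear integer polynomial vanishes at $K[\xx,\yy]$. By genericity it vanishes for all configurations, and Proposition \ref{relation} gives $\deg K=1$. In the same way, $\bL(K[\xx,\yy])<n^2$ implies $\deg K<\infty$. This proves the claims about $\bL$ and $L$ in parts 2 and 3.

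Lastly, suppose that a program of length $s$ computes (\ref{sums}) on a nonempty open set. This set contains a point whose configuration $(\xx,\yy)$ is generic. Proposition \ref{linearize} gives $L(K[\xx,\yy])\leq ts$ there, and the bounds on $C_t(K,n)$ follow. \qed

\section{Comparing the energy with a threshold}\label{energy}

Let $d\geq2$ and let $\varphi$ be analytic on $(0,\infty)$. The energy of $n$ distinct points in $\R^d$ is
$$
E(\xx)=\sum_{i<j}\varphi(|x_i-x_j|^2).
$$
In this section there are no weights. The input is a pair $(\xx,\tau)$, and the only task is to decide whether $E(\xx)\leq\tau$.

\subsection{Analytic computation trees}

\begin{Definition}
An analytic computation tree of fan-in $t$ is a countable rooted tree with three kinds of nodes. The values available at a node are the inputs and the results of the operations above it.
\begin{itemize}
    \item An operation node applies an analytic function, defined on an open subset of $\R^t$, to available values. It has one child.
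    \item A branch node compares an available value with a closed discrete set $Z\subset\R$. It has one child for each point of $Z$ and one for each component of $\R\setminus Z$.
    \item A leaf accepts or rejects.
\end{itemize}
On each admissible input, all operations encountered must be defined and a leaf must be reached. The cost is the supremum, over the inputs, of the number of operation nodes visited.
\end{Definition}

Taking $Z=\{0\}$ gives sign tests, and taking $Z=\mathbb{Z}$ gives the floor function. A randomized tree is a probability distribution on countably many trees, and its cost is the supremum of their costs. It decides a problem if it answers correctly with probability at least $2/3$ on every input.

\begin{Theorem}\label{enthm}
Let $n\geq2$ and $m=\lfloor n/2\rfloor$. Suppose that a randomized analytic computation tree of fan-in $t$ and cost $s$ decides whether $E(\xx)\leq\tau$. If $\varphi'$ is not rational, then
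$$
(t^2+2t)s+4dn\geq\frac{m^2}{\log(m^2+1)}.
$$
If $\varphi'$ is transcendental, then $(t^2+2t)s+4dn\geq m^2$.
\end{Theorem}

\subsection{Hessians}

The next proposition uses the reversal of edges behind the theorem of Baur and Strassen \cite{BS}.

\begin{Proposition}\label{hessian}
Let $h(x,\tau)$, with $x\in\R^{\nu}$ and $\tau\in\R$, be computed by a program of fan-in $t$ and length $s$ with analytic operations. Let $f$ be an analytic function such that $h$ is constant and $\partial_{\tau}h\neq0$ on the graph of $f$. Then at each point,
$$
L(\Hess f)\leq(t^2+2t)s+4\nu.
$$
\end{Proposition}
\begin{proof}
The coordinates have zero Hessian, and for the other functions of the program
$$
\Hess v_k=\sum_p\partial_pg_k\,\Hess v_{k_p}+\sum_{p,p'}\partial_p\partial_{p'}g_k\ \nabla v_{k_p}(\nabla v_{k_{p'}})^{T}.
$$
By induction, at a given point $\Hess h$ is a linear combination of the $s$ matrices given by the second sum. Thus $\Hess h=J^TBJ$, where $J$ is the Jacobian of the list of all the $v_k$, and $B$ has at most $t^2s$ nonzero entries.

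Take the weighted graph from Proposition \ref{linearize} and a second copy with all edges reversed. Join the first copy to the second by one edge for each nonzero entry of $B$. The resulting circuit computes $J^TBJ$ and has size at most $(t^2+2t)s$.

Let $\Lambda$ be the Jacobian of $x\mapsto(x,f(x))$, which has at most $2\nu$ nonzero entries. Differentiating $h(x,f(x))$ twice gives
$$
\Hess f=-(\partial_{\tau}h)^{-1}\,\Lambda^T(\Hess h)\Lambda.
$$
The two outer factors add at most $4\nu$ edges, and the scalar can be absorbed into their weights.
\end{proof}

\subsection{From trees to Hessians}

A tested function may vanish to high order on the decision boundary. We deal with this by passing to nearby level sets, an idea used by B\"urgisser \cite{Bur} for factors of polynomials.

\begin{Proposition}\label{alternative}
Let $f$ be analytic on an open set $\Omega\subset\R^{\nu}$. Consider an analytic computation tree of fan-in $t$ and cost at most $s$ for which all inputs in $\Omega\times\R$ are admissible. Then at least one of the following holds.
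\begin{enumerate}
    \item For almost every $x\in\Omega$, all inputs near $(x,f(x))$ reach the same leaf.
    \item We have $\bL(\Hess f(x))\leq(t^2+2t)s+4\nu$ for all $x$ in a nonempty open subset of $\Omega$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Call $x$ bad if every neighborhood of $(x,f(x))$ contains inputs reaching different leaves. Suppose that the set of bad points is not null. Since there are countably many leaves, there is a leaf for which the set $X$ of bad $x$ such that $(x,f(x))$ reaches it is not null. Choose $x_0\in X$ such that no neighborhood of $x_0$ meets $X$ in a null set.

The operations on the path to this leaf form a program on a ball $B$ about $(x_0,f(x_0))$. Shrink $B$ so that every branch on the path whose outcome is an open interval has the same outcome throughout $B$. Since $x_0$ is bad, some branch on the path has an outcome $v=c$ for which $h=v-c$ is not identically zero on $B$.

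On a small ball $\Omega_1$ about $x_0$, the analytic function $h(x,f(x))$ vanishes on $X\cap\Omega_1$, and hence identically. Put $\sigma=\tau-f(x)$. Near the graph of $f$ over $\Omega_1$, we can write
$$
h=\sigma^e\,\omega(x,\sigma), \qquad e\geq1,
$$
with $\omega$ analytic and $\omega(x,0)$ not identically zero. Let $\Omega'\subset\Omega_1$ be the open set where $\omega(x,0)\neq0$.

Fix a point of $\Omega'$. Near the corresponding point of the graph, the function $\rho=\sigma|\omega|^{1/e}$ is analytic, $\partial_{\tau}\rho\neq0$, and $h=\pm\rho^e$. By the implicit function theorem, the equation $\rho=\delta$ defines a function $\tau=f_{\delta}(x)$, analytic in $(x,\delta)$, with $f_0=f$. For small $\delta\neq0$, the function $v$ is constant on the graph of $f_{\delta}$, and
$$
\partial_{\tau}v=\pm e\,\delta^{e-1}\partial_{\tau}\rho\neq0
$$
there. So Proposition \ref{hessian} applies to $f_{\delta}$. Since $\Hess f_{\delta}\to\Hess f$ as $\delta\to0$, the second alternative holds on $\Omega'$.
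\end{proof}

\subsection{Proof of Theorem \ref{enthm}}

Let $U$ and $V$ be disjoint open balls in $\R^d$. On $U\times V$, write $q=|x-y|^2$ and $\xi_a=x^a-y^a$, and consider the kernels
$$
H_{ab}=\frac{\partial^2\varphi(q)}{\partial x^a\,\partial y^b}=-2\varphi'(q)\,\delta_{ab}-4\varphi''(q)\,\xi_a\xi_b.
$$
They satisfy
$$
\xi_2H_{11}-\xi_1H_{12}=-2\xi_2\,\varphi'(q),
$$
so $\varphi'(q)$ lies in the field $\cF(H_{11},H_{12})$. Apply Theorem \ref{radthm} to $\varphi'$. If $\varphi'$ is not rational, then one of $H_{11}$ and $H_{12}$ has degree greater than one. If $\varphi'$ is transcendental, then one of them has infinite degree. Call this kernel $H$.

Let $\Omega\subset\R^{dn}$ be the set of configurations of distinct points with $x_1,\ldots,x_m\in U$ and $x_{m+1},\ldots,x_{2m}\in V$. On $\Omega$, the $m\times m$ matrix with entries $H(x_i,x_{m+j})$ is a submatrix of $\Hess E$. By Theorem \ref{mainthm}, almost everywhere on $\Omega$ we have $\bL(\Hess E)\geq m^2/\log(m^2+1)$, and $\bL(\Hess E)\geq m^2$ in the transcendental case.

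Suppose that the asserted inequality fails. Then for $f=E$, the second alternative of Proposition \ref{alternative} is impossible, so the first holds for every tree in the distribution. There are countably many trees, so there is an $\xx\in\Omega$ such that each tree gives a constant answer near $(\xx,E(\xx))$.

Choose finitely many trees of total probability greater than $2/3$. For small $\delta>0$, each of them gives the same answer on $(\xx,E(\xx))$ and on $(\xx,E(\xx)-\delta)$. The acceptance probabilities of these two inputs therefore differ by less than $1/3$. But the first must be at least $2/3$ and the second at most $1/3$, a contradiction. \qed

\section{Examples}\label{examples}

Throughout this section, $d$ and $t\geq2d$ are fixed, and $U\times V$ avoids the singularities of the kernel.

\subsection{The Newtonian potential}

For $d\geq3$, the kernel $|x-y|^{2-d}$ corresponds to $\varphi(u)=u^{1-d/2}$. This has degree one for even $d$ and degree two for odd $d$. So exact summation takes $O(n^{2-\epsilon})$ operations in even dimensions and $\Omega(n^2/\log n)$ operations in odd dimensions. In particular, the Coulomb potential in space has no exact fast algorithm. By Theorem \ref{enthm}, the same lower bound holds for comparing the Coulomb energy with a threshold. It also holds for comparing the sum of the pairwise distances of $n$ points in the plane with a threshold.

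\subsection{The logarithmic potential}

In the plane, the components of the gradient of $\log|x-y|$ have degree one, in agreement with \cite{Ger}. The potential itself has infinite degree. So the field of $n$ arbitrary charges can be computed exactly in subquadratic time, while the potential requires $\Theta(n^2)$ operations.

\subsection{Gaussian kernels and attention}

For $d\geq2$, the kernels $e^{-|x-y|^2}$, $e^{-|x-y|}/|x-y|$, and $e^{\langle x,y\rangle}$ have infinite degree. At almost every configuration, no linear circuit for them saves even one edge over the direct method. Softmax attention computes the normalized sums
$$
\frac{\sum_je^{\langle x_i,y_j\rangle}w_j}{\sum_je^{\langle x_i,y_j\rangle}}.
$$
Their Jacobian with respect to the weights is the kernel matrix with rescaled rows, and undoing the rescaling takes $n$ edges. By Proposition \ref{linearize}, any program for these sums has length at least $(n^2-n)/t$, already for $d=2$.

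\subsection{Kernels of Christoffel--Darboux form}

For any analytic $f$ and $g$ on the line, the kernel
$$
\frac{f(x)g(y)-g(x)f(y)}{x-y}
$$
has degree one. This includes the sine and Airy kernels. So a kernel can be a transcendental function and still admit exact fast summation. What matters is its degree over $\cF$.

\begin{thebibliography}{99}

\bibitem{ACSS} J. Alman, T. Chu, A. Schild, and Z. Song. Algorithms and hardness for linear algebra on geometric graphs. In \emph{Proc. 61st IEEE Symposium on Foundations of Computer Science}, 2020.

\bibitem{BS} W. Baur and V. Strassen. The complexity of partial derivatives. \emph{Theoret. Comput. Sci.} 22 (1983), 317--330.

\bibitem{BO} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. 15th ACM Symposium on Theory of Computing}, 1983, 80--86.

\bibitem{Bur} P. B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Found. Comput. Math.} 4 (2004), 369--396.

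\bibitem{BCS} P. B\"urgisser, M. Clausen, and M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{Cop} D. Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.} 11 (1982), 467--471.

\bibitem{Ger} A. Gerasoulis. A fast algorithm for the multiplication of generalized Hilbert matrices with vectors. \emph{Math. Comp.} 50 (1988), 179--188.

\bibitem{GR} L. Greengard and V. Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73 (1987), 325--348.

\bibitem{GV} D. Grigoriev and N. Vorobjov. Complexity lower bounds for computation trees with elementary transcendental function gates. \emph{Theoret. Comput. Sci.} 157 (1996), 185--214.

\bibitem{KV} M. Kumar and B. L. Volk. Lower bounds for matrix factorization. arXiv:1904.01182.

\bibitem{Lok} S. V. Lokam. Complexity lower bounds using linear algebra. \emph{Found. Trends Theor. Comput. Sci.} 4 (2009), 1--155.

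\bibitem{NZ} M. N\"usken and M. Ziegler. Fast multipoint evaluation of bivariate polynomials. In \emph{Proc. 12th European Symposium on Algorithms}, 2004.

\bibitem{Pip} N. Pippenger. Computational complexity of algebraic functions. \emph{J. Comput. System Sci.} 22 (1981), 454--470.

\bibitem{SY} M. I. Shamos and G. Yuval. Lower bounds from complex function theory. In \emph{Proc. 17th IEEE Symposium on Foundations of Computer Science}, 1976.

\bibitem{SS} V. Shoup and R. Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Comput. Complexity} 6 (1996/97), 301--311.

\bibitem{Wil} R. Williams. Faster all-pairs shortest paths via circuit complexity. In \emph{Proc. 46th ACM Symposium on Theory of Computing}, 2014.

\end{thebibliography}

\end{document}
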